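\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb{B}_n}
\newcommand{\D}{\mathbb{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sa}{\mathcal{S}}

\begin{document}

\title[Bounded Toeplitz products]{Bounded Toeplitz products, two weight inequalities, and the positive Bergman operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the bounded Toeplitz products $T_fT_{\overline g}$ with analytic symbols on the weighted Bergman space $A^p_\gamma(\D)$, with no invertibility assumption, for every $1<p<\infty$ and every $\gamma>-1$ that is not an odd integer. Boundedness is equivalent to a two weight inequality for the positive Bergman operator, and hence to a pair of testing conditions on Carleson squares. The range of parameters is sharp: for every $p$, the equivalence fails when $\gamma$ is odd, and it fails for all $\gamma$ on the unit ball in dimension $n\geq2$. We also disprove Sarason's conjecture on all of these Bergman spaces, and prove a conjecture of Isralowitz on invertible Toeplitz products on the Hardy spaces of the sphere.
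\end{abstract}

\maketitle

\section{Introduction}

Write $\B$ for the open unit ball of $\mathbb C^n$ and $\D$ for $\mathbb B_1$. If $\gamma>-1$, then $v_\gamma$ will be the probability measure on $\B$ with density proportional to $(1-|z|^2)^\gamma$, while $v_{-1}$ will be normalized surface measure on $\partial\B$. We always take $1<p<\infty$, and we set
\[
q=\frac{p}{p-1},\qquad s=n+1+\gamma .
\]
The closure $A^p_\gamma=A^p_\gamma(\B)$ of the analytic polynomials in $L^p(v_\gamma)$ is the weighted Bergman space if $\gamma>-1$ and the Hardy space if $\gamma=-1$.

\medskip
The reproducing kernels of $A^2_\gamma$ and their normalizations are
\[
K_a(z)=(1-\langle z,a\rangle)^{-s},\qquad k_a=(1-|a|^2)^{s/2}K_a\qquad(a\in\B).
\]
Recall from \cite{Z} that the projection $P_\gamma h(z)=\langle h,K_z\rangle$ is bounded on $L^p(v_\gamma)$, that $(A^p_\gamma)^*=A^q_\gamma$, and that for $\gamma>-1$ the positive Bergman operator
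\[
P^+_\gamma h(z)=\int_{\B}\frac{h(w)}{|1-\langle z,w\rangle|^{s}}\,dv_\gamma(w)
\]
is bounded on $L^p(v_\gamma)$ as well. The Toeplitz operator with symbol $\phi$ is $T_\phi h=P_\gamma(\phi h)$. For $f\in A^p_\gamma$ and $g\in A^q_\gamma$, the product $T_fT_{\overline g}$ acts on the dense linear span of the kernels by
\begin{equation}\label{def}
T_fT_{\overline g}K_a=\overline{g(a)}\,fK_a .
\end{equation}

\medskip
Sarason \cite{S} asked when this product is bounded. For $p=2$ on the disk he conjectured that the answer is the finiteness of
\[
S(f,g)=\sup_{a\in\B}\|fk_a\|_p\|gk_a\|_q .
\]
In terms of the Berezin transform $B_\gamma\phi(a)=\int\phi|k_a|^2dv_\gamma$, we have $\|fk_a\|_p^p=B_\gamma(|fk_a^{1-2/p}|^p)(a)$. Sarason's condition is the right one for invertible products. Following work of Cruz-Uribe \cite{C} and of Stroethoff and Zheng \cite{SZ1,SZ2} for $p=2$, Isralowitz \cite{I} proved the following.

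\begin{theorem}\label{Isr}
Suppose that $\gamma>-1$, or that $\gamma=-1$ and $n=1$. For $f\in A^p_\gamma$ and $g\in A^q_\gamma$, the product $T_fT_{\overline g}$ is bounded and invertible on $A^p_\gamma$ exactly when $S(f,g)<\infty$ and $\inf_{\B}|fg|>0$.
\end{theorem}

Without invertibility the problem becomes a true two weight problem. Nazarov \cite{N} disproved Sarason's conjecture on the Hardy space. In the case
\[
n=1,\qquad p=2,\qquad\gamma=0,
\]
Aleman, Pott, and Reguera \cite{APR} disproved it on the Bergman space and also found the correct answer. They showed that $T_fT_{\overline g}$ is bounded if and only if $h\mapsto|f|P_0^+(|g|h)$ is bounded on $L^2(v_0)$, and they characterized the latter property by testing conditions. For the other spaces $A^p_\gamma$ with $\gamma>-1$, we know only of necessary conditions and sufficient conditions that do not meet (see \cite{M,SZ2,SZ3}). The two weight problem for the Bergman projection with arbitrary weights is also open (see \cite{DHWW}).

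\medskip
Our main result, Theorem \ref{main}, removes the invertibility hypothesis from Theorem \ref{Isr} on the disk. It characterizes all bounded products $T_fT_{\overline g}$ on $A^p_\gamma(\D)$, for \emph{every} $1<p<\infty$ and \emph{every} $\gamma>-1$ other than $1,3,5,\ldots$. The characterization has the same form as the one in \cite{APR}, and we follow that paper in passing from $P_\gamma^+$ to testing conditions. The new step is the passage from $P_\gamma$ to $P_\gamma^+$. Here we use a normal families argument to show that cancellation in the Bergman kernel can hide only a small fraction of the norm of the positive operator.

\medskip
In Section 3 we will show that neither restriction can be lifted. If $\gamma$ is a positive odd integer, or if $n\geq2$, then for every $p$ there is a bounded Toeplitz product whose positive counterpart is unbounded. Thus we determine exactly the triples $(n,p,\gamma)$ for which the criterion of \cite{APR} is valid. The same construction shows that Sarason's condition fails to imply boundedness on each of the Bergman spaces $A^p_\gamma(\B)$. We do not obtain a substitute characterization of all bounded products when $\gamma$ is odd or $n\geq2$.

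\medskip
In Section 4 we will return to invertible products and prove Theorem \ref{Isr} for the Hardy space in every dimension, as conjectured in \cite[Remark 2.5]{I}. We will also show, for all $n$, $p$, and $\gamma$, that Sarason's condition implies boundedness as soon as $|fg|$ is bounded below on average.

\medskip
The letter $C$ stands for a positive constant whose value is not fixed. We write $A\lesssim B$ for $A\leq CB$, and $A\approx B$ for $A\lesssim B\lesssim A$.

\section{Bounded Toeplitz products on the Bergman spaces of the disk.}

For an arc $I\subseteq\partial\D$ of normalized length $|I|$, let
\[
Q_I=\{r\zeta:\zeta\in I,\ 1-|I|<r<1\}.
\]
This section is devoted to the following theorem.

\begin{theorem}\label{main}
Let $n=1$ and $1<p<\infty$, and suppose that $\gamma>-1$ is not an odd integer. For $f\in A^p_\gamma$ and $g\in A^q_\gamma$, the following are equivalent:
\begin{enumerate}
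\item[(a)] $T_fT_{\overline g}$ is bounded on $A^p_\gamma$.
\item[(b)] The operator $h\mapsto|f|P^+_\gamma(|g|h)$ is bounded on $L^p(v_\gamma)$.
\item[(c)] There is a constant $C_0$ such that, for all arcs $I$,
\begin{align*}
\int_{Q_I}\big(P_\gamma^+(|g|^q\chi_{Q_I})\big)^p|f|^p\,dv_\gamma&\leq C_0^p\int_{Q_I}|g|^q\,dv_\gamma,\\
\int_{Q_I}\big(P_\gamma^+(|f|^p\chi_{Q_I})\big)^q|g|^q\,dv_\gamma&\leq C_0^q\int_{Q_I}|f|^p\,dv_\gamma.
\end{align*}
\end{enumerate}
The two operator norms and the least $C_0$ are comparable, with constants depending only on $p$ and $\gamma$.
\end{theorem}

We begin with the necessity of Sarason's condition. For Bergman spaces this is in \cite{M,SZ3}, and the idea of producing a rank one operator goes back to an argument of Treil in \cite{S}. We give a proof that also covers the Hardy space of the sphere, which we will need in Section 4.

\begin{lemma}\label{nec}
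Let $n\geq1$ and $\gamma\geq-1$. If $T=T_fT_{\overline g}$ is bounded on $A^p_\gamma$, then $S(f,g)\leq C\|T\|$, where $C$ depends only on $n,p,\gamma$.
\end{lemma}

\begin{proof}
Let $\varphi_a$ be the involutive automorphism of $\B$ with $\varphi_a(0)=a$. For a multi-index $m$ with $|m|=j$, put $e_m=(j!/m!)^{1/2}\varphi_a^m$. Then
\[
\sum_{|m|=j}e_m(z)\overline{e_m(w)}=\langle\varphi_a(z),\varphi_a(w)\rangle^j,\qquad\sum_{|m|=j}|e_m|^2\leq1 .
\]
Define $W_jh=\sum_{|m|=j}e_mTP_\gamma(\overline{e_m}h)$. By the Marcinkiewicz--Zygmund theorem, a bounded operator on $L^p$ extends to $L^p(\ell^2)$ with the same norm. Hence
\[
\|W_jh\|_p\leq\Big\|\Big(\sum_{|m|=j}|TP_\gamma(\overline{e_m}h)|^2\Big)^{1/2}\Big\|_p\leq\|TP_\gamma\|\,\|h\|_p .
\]
Since $s>0$, the coefficients of $(1-t)^s=\sum c_jt^j$ are absolutely summable, so $W=\sum c_jW_j$ satisfies $\|W\|\leq C\|T\|$. By \eqref{def} and the standard identity for $1-\langle\varphi_a(z),\varphi_a(w)\rangle$,
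\[
WK_w(z)=\overline{g(w)}f(z)K_w(z)\big(1-\langle\varphi_a(z),\varphi_a(w)\rangle\big)^s
=\overline{g(w)k_a(w)}\,f(z)k_a(z).
\]
It follows that $WP_\gamma h=\langle h,gk_a\rangle fk_a$ for all $h\in L^p(v_\gamma)$. The norm of this operator is $\|fk_a\|_p\|gk_a\|_q$.
\end{proof}

It will be convenient to work in a half-space, and we set this up for all $n$. From now until the end of Section 3 we assume that $\gamma>-1$. For $z=(z',z_n)$ and $w=(w',w_n)$ in $\mathbb C^n$, let
\[
\rho(z,w)=\frac{z_n-\overline{w_n}}{2i}-\langle z',w'\rangle,\qquad\rho(z)=\rho(z,z),\qquad\U=\{z:\rho(z)>0\}.
\]
Note that
\begin{equation}\label{real}
2\operatorname{Re}\rho(z,w)=\rho(z)+\rho(w)+|z'-w'|^2 .
\end{equation}
All powers of $\rho(z,w)$ will be principal powers. Put $J(z)=(z_n+i)/2i$. The Cayley map $\Phi(z)=(2iz',\,i-z_n)/(i+z_n)$ takes $\U$ onto $\B$ and satisfies
\[
1-\langle\Phi(z),\Phi(w)\rangle=\frac{\rho(z,w)}{J(z)\overline{J(w)}} .
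\]
It pulls $dv_\gamma$ back to $|J|^{-2s}dV$, where $dV$ is a constant multiple of $\rho(z)^\gamma$ times Lebesgue measure. Norms of functions on $\U$ are taken with respect to $V$.

For measurable $F,G$ on $\U$, let $\N(F,G)$ and $\N^+(F,G)$ be the norms on $L^p(V)$, possibly infinite, of the integral operators with kernels
\[
\frac{F(z)\overline{G(w)}}{\rho(z,w)^s}\qquad\text{and}\qquad\frac{|F(z)||G(w)|}{|\rho(z,w)|^s}.
\]
Our $F,G$ will be locally bounded, and the operators are initially applied to bounded functions of compact support. Also let
\[
\Sa(F,G)=\sup_{a\in\U}\ \rho(a)^s\,\|F\rho(\cdot,a)^{-s}\|_p\,\|G\rho(\cdot,a)^{-s}\|_q .
\]
None of these three quantities changes if we interchange $(F,p)$ and $(G,q)$.

To analytic $f,g$ on $\B$ we associate
\begin{equation}\label{FG}
F=(f\circ\Phi)J^{s-2s/p},\qquad G=(g\circ\Phi)J^{s-2s/q}.
\end{equation}
A change of variables gives $\|f\|_p=\|FJ^{-s}\|_p$, $\|g\|_q=\|GJ^{-s}\|_q$, and $S(f,g)=\Sa(F,G)$. The isometry $h\mapsto(h\circ\Phi)|J|^{-2s/p}$ shows that $\N^+(F,G)$ is the norm of $h\mapsto|f|P_\gamma^+(|g|h)$ on $L^p(v_\gamma)$. After discarding unimodular factors, it also shows that $\N(F,G)$ is the norm of $h\mapsto fP_\gamma(\overline gh)$. This last operator extends $T_fT_{\overline g}$. If $T_fT_{\overline g}$ is bounded, then it equals $T_fT_{\overline g}P_\gamma$, as we see by integrating \eqref{def} against a compactly supported $h$. Therefore
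\begin{equation}\label{transfer}
\N(F,G)\approx\|T_fT_{\overline g}\| .
\end{equation}

\medskip
For the rest of this section $n=1$. Thus $\U$ is the upper half-plane, $s=2+\gamma>1$, and $\rho(z)=y$ for $z=x+iy$. Let $D(z,R)$ be the open disk with center $z$ and radius $R$ in the metric $|dz|/y$. For a positive measure $\mu$ on $\overline\U$, define
\begin{gather*}
\K\mu(z)=\int\frac{d\mu(w)}{\rho(z,w)^s},\qquad
\K^+\mu(z)=\int\frac{d\mu(w)}{|\rho(z,w)|^s},\\
H\mu(z)=\int\frac{\rho(z)\,d\mu(w)}{|\rho(z,w)|^{s+1}} .
\end{gather*}
By \eqref{real}, $H\mu\leq2\K^+\mu$. We will need two elementary lemmas. The first describes the boundary measures for which the kernel cancels completely.

\begin{lemma}\label{poly}
Let $\mu$ be a positive measure on $\mathbb R$ with $\int(1+|t|)^{-s}d\mu(t)<\infty$. If $\int\rho(z,t)^{-s-1}d\mu(t)=0$ for all $z\in\U$, then $\mu$ has a polynomial density with respect to Lebesgue measure.
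\end{lemma}

\begin{proof}
Fix an integer $m\geq s/2$. By differentiation, $\int\rho(z,t)^{-a}d\mu(t)\equiv0$ for some $a>2m+1$. With $b=a-2m-1$ we have
\[
\int_0^\infty\rho(z+2i\tau,t)^{-a}\tau^{b-1}d\tau=\int_0^\infty\frac{\tau^{b-1}\,d\tau}{(\rho(z,t)+\tau)^a}=\frac{c}{\rho(z,t)^{2m+1}}
\]
for some $c>0$. The integral of the modulus is at most $C|\rho(z,t)|^{-2m-1}$. Fubini's theorem therefore gives $\int(t-z)^{-2m-1}d\mu(t)=0$ on $\U$. Now consider
\[
\Gamma(z)=\int\frac{(1+z^2)^m}{(1+t^2)^m}\,\frac{d\mu(t)}{t-z},\qquad z\in\U .
\]
The integrand differs from $1/(t-z)$ by a polynomial in $z$ of degree less than $2m$. Hence $\Gamma^{(2m)}=0$, and $\Gamma$ is a polynomial. Stieltjes inversion, applied to the finite measure $(1+t^2)^{-m}d\mu(t)$, yields $d\mu(t)=\pi^{-1}\operatorname{Im}\Gamma(t)\,dt$.
\end{proof}

\begin{lemma}\label{unique}
Let $F$ be analytic on $\U$. If $\int_0^{y_0}\int_I|F(x+iy)|^p\,y^{-1}dx\,dy<\infty$ for some $y_0>0$ and some bounded open interval $I\neq\emptyset$, then $F\equiv0$.
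\end{lemma}

\begin{proof}
The function $F$ is integrable on $I\times(0,y_0)$, and $\int_I|F(x+iy_j)|\,dx\to0$ for some sequence $y_j\downarrow0$. If $\psi\in C_c^\infty(I\times(-y_0,y_0))$, then Green's formula gives
\[
\Big|\iint_{y>y_j}F\,\overline\partial\psi\,dx\,dy\Big|\leq\|\psi\|_\infty\int_I|F(x+iy_j)|\,dx\longrightarrow0 .
\]
So the extension of $F$ by zero satisfies the Cauchy--Riemann equation on $I\times(-y_0,y_0)$ in the sense of distributions. It is therefore analytic there, and so it vanishes.
\end{proof}

The next proposition is the heart of the proof. Its point is that the coefficient of the term containing $\K^+$ can be made as small as we please. Write $\zeta=\xi+i\eta$ and let
\[
d\nu(\zeta)=c\,\eta^{p(s-1)-1}e^{-|\zeta|}\,d\xi\,d\eta,\qquad\text{with $c$ chosen so that }\int_\U\eta^{1-s}d\nu=1 .
\]
This is possible because $(p-1)(s-1)>0$. For fixed $\zeta$, the map $x+iy\mapsto x+y\zeta$ multiplies $V$-measure by $\eta^{s-1}$. Consequently, for measurable $\Psi\geq0$,
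\begin{equation}\label{avg}
\int_\U\int_\U\Psi(x+y\zeta)\,d\nu(\zeta)\,dV(x+iy)=\int_\U\Psi\,dV .
\end{equation}

\begin{proposition}\label{key}
For each $\epsilon>0$ there is $R=R(\epsilon,p,\gamma)\geq1$ such that, with $D=D(i,R)$,
\[
|F(i)H\mu(i)|^p\leq\epsilon\int_D|F\,\K^+\mu|^p\,d\nu+R\int_D|F\,\K\mu|^p\,d\nu+R\,|F(i)|^p\mu(D)^p
\]
for every analytic $F$ on $\U$ and every finite positive measure $\mu$ with compact support in $\U$.
\end{proposition}

\begin{proof}
Suppose that for each $R=k\in\mathbb N$ the inequality fails for some pair $F_k,\mu_k$. By homogeneity we may assume that $F_k(i)=1$ and $H\mu_k(i)=1$. With $D_k=D(i,k)$, we then have
\begin{equation}\label{fail}
\int_{D_k}|F_k\K^+\mu_k|^pd\nu\leq\frac1\epsilon,\qquad
\int_{D_k}|F_k\K\mu_k|^pd\nu\leq\frac1k,\qquad\mu_k(D_k)^p\leq\frac1k .
\end{equation}
Put $m_k=\K^+\mu_k(i)$, so that $m_k\geq\frac12$. If $E\subset\U$ is compact, then $|\rho(z,w)|\approx|\rho(i,w)|$ for $z\in E$ and $w\in\overline\U$, so $\K^+\mu_k\approx m_k$ on $E$. The first inequality in \eqref{fail} thus gives
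\[
m_k^p\int_E|F_k|^p\,d\nu\leq C_E/\epsilon
\]
for large $k$. Since $m_k\geq\frac12$, the sequence $(F_k)$ is a normal family. Since $F_k(i)=1$, subharmonicity shows that $(m_k)$ is bounded. In particular, $(\K\mu_k)$ is a normal family too.

Pass to a subsequence along which $F_k\to F$ and $\K\mu_k\to\Psi$ locally uniformly on $\U$, and $\mu_k\to\mu$ vaguely on the closed half-plane. By \eqref{fail}, $F\Psi=0$ and $\mu(\U)=0$. As $F(i)=1$, we conclude that $\Psi=0$.

Because $(m_k)$ is bounded, we have $\int(1+|w|)^{-s}d\mu<\infty$. For the same reason, $\int\phi\,d\mu_k\to\int\phi\,d\mu$ for every continuous $\phi$ on $\overline\U$ that is $o(|w|^{-s})$ at infinity. Taking $\phi=|\rho(i,\cdot)|^{-s-1}$ gives $H\mu(i)=1$, so $\mu\neq0$. Taking $\phi=\rho(z,\cdot)^{-s-1}$ and using $(\K\mu_k)'\to\Psi'=0$ gives
\[
\int_{\mathbb R}\rho(z,t)^{-s-1}d\mu(t)=0,\qquad z\in\U .
\]
By Lemma \ref{poly}, the density of $\mu$ is a nonzero polynomial. Hence there are an interval $I$ and numbers $y_0,c>0$ such that
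\[
\K^+\mu(x+iy)\geq y^{-s}\mu\big((x-y,x+y)\big)\geq c\,y^{1-s},\qquad x\in I,\ 0<y<y_0 .
\]
On the other hand, $\K^+\mu\leq\liminf\K^+\mu_k$, so Fatou's lemma and \eqref{fail} give $\int_\U|F\K^+\mu|^pd\nu\leq1/\epsilon$. By the definition of $\nu$, it follows that
\[
\int_0^{y_0}\int_I|F(x+iy)|^p\,\frac{dx\,dy}{y}<\infty .
\]
Lemma \ref{unique} now contradicts $F(i)=1$.
\end{proof}

The last ingredient is the two weight theorem for positive dyadic operators. It is due to Nazarov, Treil, and Volberg for $p=2$, and to Lacey, Sawyer, and Uriarte-Tuero \cite{LSU1} in general. We quote it from \cite[Theorem 2.1]{T}.

\begin{theorem}\label{dyadic}
Let $\sigma,u$ be Radon measures on $\mathbb R^d$, and let $\tau_Q\geq0$ be given for each dyadic cube $Q$. Suppose that for every dyadic cube $Q_0$,
\begin{align*}
\Big\|\sum_{Q\subseteq Q_0}\tau_Q\sigma(Q)\chi_Q\Big\|_{L^p(u)}&\leq C_1\sigma(Q_0)^{1/p},\\
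\Big\|\sum_{Q\subseteq Q_0}\tau_Qu(Q)\chi_Q\Big\|_{L^q(\sigma)}&\leq C_1u(Q_0)^{1/q}.
\end{align*}
Then $h\mapsto\sum_Q\tau_Q\big(\int_Qh\,d\sigma\big)\chi_Q$ maps $L^p(\sigma)$ to $L^p(u)$ with norm at most $C(p)C_1$.
\end{theorem}

\noindent\textit{Proof of Theorem \ref{main}:} We may assume that $f,g\not\equiv0$. We first prove that (a) implies (b). Let $F,G$ be as in \eqref{FG} and write $\N=\N(F,G)$. By \eqref{transfer} and Lemma \ref{nec}, $\Sa(F,G)\lesssim\N<\infty$. We must show that $\N^+(F,G)\lesssim\N$. Let
\[
E_r=D(i,r),\qquad\Lambda(r)=\N^+(F\chi_{E_r},G\chi_{E_r}).
\]

\smallskip
\emph{Step 1: a crude bound.} If $a\in\U$ and $|\rho(\cdot,a)|\leq A\rho(a)$ on a set $E$, then the definition of $\Sa$ gives
\begin{equation}\label{box}
\|F\chi_E\|_p\|G\chi_E\|_q\leq CA^{2s}\rho(a)^s\N .
\end{equation}
For $\ell>0$ and $m\in\mathbb Z$, let $\Omega_m=\{z\in\U:|x-m\ell|\leq3\ell,\ y\leq2\ell\}$. These sets have bounded overlap, and the sets $\Omega_m\times\Omega_m$ cover $\{(z,w):|\rho(z,w)|\leq\ell\}$. Apply \eqref{box} with $E=\Omega_m$ and $a=m\ell+i\ell$, and use H\"older's inequality. We find that the kernel
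\[
\ell^{-s}|F(z)||G(w)|\chi_{\{|\rho(z,w)|\leq\ell\}}
\]
defines an operator of norm at most $C\N$. Since $e^{-r}\leq|\rho(z,w)|\leq e^r$ on $E_r\times E_r$, summing over $O(1+r)$ dyadic values of $\ell$ gives
\begin{equation}\label{crude}
\Lambda(r)\leq C(1+r)\N .
\end{equation}

\smallskip
\emph{Step 2: the operator $H$.} Let $h\geq0$ be bounded and supported in $E_r$ with $\|h\|_p=1$, and put $d\mu=|G|h\,dV$. Since $|G|h=\overline G\cdot(h|G|/\overline G)$ almost everywhere, we have $\|F\K\mu\|_p\leq\N$.

Fix $\epsilon>0$ and take $R$ from Proposition \ref{key}. For $z=x+iy$, the map $\zeta\mapsto x+y\zeta$ is a hyperbolic isometry that sends $i$ to $z$ and multiplies $\rho(\cdot,\cdot)$ by $y$. Applying the proposition to the pullbacks of $F$ and $\mu$ under this map, we get
\begin{align*}
|F(z)H\mu(z)|^p\leq{}&\epsilon\int_{D(i,R)}|F\K^+\mu|^p(x+y\zeta)\,d\nu(\zeta)\\
&+R\int_{D(i,R)}|F\K\mu|^p(x+y\zeta)\,d\nu(\zeta)\\
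&+R\,y^{-sp}|F(z)|^p\mu(D(z,R))^p .
\end{align*}
Integrate this over $E_r$ with respect to $V$. The points $x+y\zeta$ that occur lie in $E_{r+R}$. So by \eqref{avg}, the first two terms contribute at most $\epsilon\Lambda(r+R)^p+R\N^p$.

For the third term, subharmonicity gives $|F(z)|\leq Cy^{-s/p}\|F\chi_{D(z,R)}\|_p$. By H\"older's inequality and \eqref{box},
\[
y^{-sp}|F(z)|^p\mu(D(z,R))^p\leq C_R\,\N^p\,y^{-s}\int_{D(z,R)}h^p\,dV .
\]
The measure $y^{-s}dV$ is a multiple of hyperbolic area, so the integral of the right side is at most $C_R\N^p$. We have shown that the kernel
\[
|F(z)|\,\frac{\rho(z)}{|\rho(z,w)|^{s+1}}\,|G(w)|,\qquad z,w\in E_r,
\]
defines an operator on $L^p(V)$ of norm at most $\epsilon^{1/p}\Lambda(r+R)+C_\epsilon\N$.

Now interchange $(F,p)$ with $(G,q)$ and take adjoints. The kernel with $\rho(w)$ in the numerator then has norm at most $\epsilon^{1/q}\Lambda(r+R)+C_\epsilon\N$. Since $\Lambda$ is nondecreasing, we may use the same $R$ in both bounds.

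\smallskip
\emph{Step 3: absorption.} Write $\rho(z,w)=|\rho(z,w)|e^{i\theta}$ with $|\theta|<\pi/2$, and let $\kappa=\cos(\pi s/2)$. Then
\[
|\cos s\theta-\kappa|\leq s\Big(\frac\pi2-|\theta|\Big)\leq\frac{\pi s}{2}\cos\theta=\frac{\pi s}{4}\,\frac{\rho(z)+\rho(w)}{|\rho(z,w)|}.
\]
Since $\gamma$ is not an odd integer, $\kappa\neq0$. (This is the only place where that hypothesis is used.) Therefore
\[
\frac1{|\rho(z,w)|^s}\leq\frac1\kappa\operatorname{Re}\frac1{\rho(z,w)^s}+\frac{\pi s}{4|\kappa|}\,\frac{\rho(z)+\rho(w)}{|\rho(z,w)|^{s+1}} .
\]
Integrate this against the measure $\mu$ of Step 2, multiply by $|F|\chi_{E_r}$, and take norms. Taking the supremum over $h$ gives
\[
\Lambda(r)\leq\frac{\pi s}{4|\kappa|}\big(\epsilon^{1/p}+\epsilon^{1/q}\big)\Lambda(r+R)+C_\epsilon\N .
\]
Choose $\epsilon=\epsilon(p,\gamma)$ so that the coefficient of $\Lambda(r+R)$ is at most $\frac12$. Iterating, we obtain $\Lambda(r)\leq2^{-j}\Lambda(r+jR)+2C_\epsilon\N$ for every $j$. The first term tends to zero by \eqref{crude}. Letting $r\to\infty$ now gives $\N^+(F,G)\leq2C_\epsilon\N$, which proves (b).

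\medskip
That (b) implies (a) is clear. To finish, put $du=|f|^pdv_\gamma$ and $d\sigma=|g|^qdv_\gamma$. Condition (b) says that $h\mapsto P_\gamma^+(|g|^qh)$ is bounded from $L^p(\sigma)$ to $L^p(u)$. Testing this operator and its adjoint on $\chi_{Q_I}$ gives (c).

For the converse we use the dyadic model of \cite{APR}. For $t\in\{0,\frac13\}$, let $\mathcal D_t$ be the system of dyadic arcs rotated by the angle $2\pi t$, and let
\[
L_t(z,w)=\sum_{I\in\mathcal D_t}|I|^{-s}\chi_{Q_I}(z)\chi_{Q_I}(w).
\]
If $z,w\in Q_I$, then $|1-z\overline w|\lesssim|I|$. Any two nonzero points $z,w\in\D$ lie in some $Q_I$ with $|I|\lesssim|1-z\overline w|$. Moreover, every arc lies in an arc of $\mathcal D_0\cup\mathcal D_{1/3}$ that is at most six times as long \cite{Me}. Hence, for $z,w\neq0$,
\[
|1-z\overline w|^{-s}\approx L_0(z,w)+L_{1/3}(z,w).
\]
In the coordinates $z=(1-y)e^{2\pi i(x+t)}$, the sets $Q_I$ with $I\in\mathcal D_t$ are dyadic squares in $\mathbb R^2$, up to null sets. Put $\tau_Q=|I|^{-s}$ for these squares and $\tau_Q=0$ for all others. By (c), the hypotheses of Theorem \ref{dyadic} hold with $C_1\lesssim C_0$. Thus each kernel $L_t$ defines an operator from $L^p(\sigma)$ to $L^p(u)$ of norm at most $CC_0$, and (b) follows.\hfill$\square$

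\section{Counterexamples on the disk and the ball.}

We now show that Theorem \ref{main} is sharp in two respects.

\begin{theorem}\label{sharp}
Let $n\geq1$, $1<p<\infty$, and $\gamma>-1$.
\begin{enumerate}
\item[(a)] There are $f\in A^p_\gamma$ and $g\in A^q_\gamma$ such that $S(f,g)<\infty$, but $T_fT_{\overline g}$ is unbounded on $A^p_\gamma$.
\item[(b)] If $n\geq2$, or if $\gamma$ is an odd integer, then there are $f\in A^p_\gamma$ and $g\in A^q_\gamma$ such that $T_fT_{\overline g}$ is bounded on $A^p_\gamma$, but $h\mapsto|f|P_\gamma^+(|g|h)$ is unbounded on $L^p(v_\gamma)$.
\end{enumerate}
\end{theorem}

One symbol will be concentrated near a finite Cantor set, and the other near one point in each gap. This configuration is modeled on an example of Lacey, Sawyer, and Uriarte-Tuero \cite{LSU2} for the Hilbert transform (see also \cite{RS}).

We first record some facts about $\U$. For $b\in\partial\U$ and $\lambda>0$, let
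\[
\tau_b(z)=(z'+b',\,z_n+b_n+2i\langle z',b'\rangle),\qquad\delta_\lambda(z)=(\sqrt\lambda\,z',\lambda z_n).
\]
The map $\tau_b$ sends $0$ to $b$ and preserves $\rho(\cdot,\cdot)$ and $V$. The map $\delta_\lambda$ multiplies these by $\lambda$ and $\lambda^s$, respectively. In particular, $V(\{|J|\leq t\})\lesssim t^s$. Since $|J|\geq\frac12$ on $\U$, it follows that $J^{-s}\in L^p(V)\cap L^q(V)$.

On $\overline\U$ we have
\begin{equation}\label{tri}
\rho(a)\leq2|\rho(z,a)|,\qquad|\rho(z,w)|\leq2\big(|\rho(z,a)|+|\rho(a,w)|\big).
\end{equation}
The first inequality follows from \eqref{real}. For the second, use some $\tau_b$ to reduce to $a=(0,it)$ with $t\geq0$, and note that $|\rho(z,w)|\leq|z_n|+|w_n|$. By \eqref{tri}, $\rho(a)|\rho(z,w)|\leq8|\rho(z,a)||\rho(a,w)|$. Therefore
\begin{equation}\label{dom}
\Sa(F,G)\leq8^s\N^+(F,G),\qquad\N(F,G)\leq\N^+(F,G),
\end{equation}
whether or not $F$ and $G$ are analytic. Each of $\Sa,\N,\N^+$ is subadditive in each argument.

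Finally, $\N^+(1,1)<\infty$. Indeed, $\N^+(J^{s-2s/p},J^{s-2s/q})=\|P_\gamma^+\|$, and $\N^+$ is unchanged when both arguments are composed with $\delta_\lambda$. Since $J\circ\delta_\lambda\to\frac12$ as $\lambda\to0$, the claim follows from Fatou's lemma.

\medskip
Let $\mathcal A_0$ be the class of bounded analytic functions on $\U$ that tend to zero at infinity. We will need two lemmas.

\begin{lemma}\label{block}
Let $p\geq2$. There is a constant $C$ such that for every $L\in\mathbb N$:
\begin{enumerate}
\item[(a)] Some $F,G\in\mathcal A_0$ satisfy $\Sa(F,G)\leq C$ and $\N(F,G)\geq L^{1/p}/4$.
\item[(b)] If $n\geq2$ or $\gamma$ is an odd integer, then some $F,G\in\mathcal A_0$ satisfy $\N(F,G)\leq2$ and $\N^+(F,G)\geq L^{1/p}/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose two distinct nonzero points $b_\pm\in\partial\U$ and put $\omega_\pm=\rho(0,b_\pm)^{-s}$. For (a), take $b_+=(0,2)$ and $b_-=(0,4)$. Then $\omega_+=i^{-s}$ and $\omega_-=(2i)^{-s}$, so $|\omega_\pm|\leq1\leq|\omega_++\omega_-|$.

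For (b) with $n=1$ and $s$ odd, take $b_\pm=\pm2$, so that $\rho(0,b_\pm)=\pm i$. For (b) with $n\geq2$, let $\theta=\pi/(2s)$ and take
\[
b_\pm=\big(\sqrt{2\cos\theta},0,\ldots,0,\ \pm2\sin\theta+2i\cos\theta\big),
\]
so that $\rho(0,b_\pm)=e^{\pm i\theta}$. In both cases of (b), $|\omega_\pm|=1$ and $\omega_-=-\omega_+$.

\smallskip
\emph{Step 1: a matrix.} Let $A_\pm=\tau_{b_\pm}\circ\delta_\lambda$. For a word $\alpha=\alpha_1\cdots\alpha_k$ in the letters $+,-$, of length $|\alpha|=k\leq L$, put $x_\alpha=A_{\alpha_1}\circ\cdots\circ A_{\alpha_k}(0)\in\partial\U$. The empty word gives the point $0$. For any other word, $x_\alpha\to b_{\alpha_1}$ as $\lambda\to0$.

Let $j(\alpha,\beta)$ be the length of the longest common initial segment of $\alpha$ and $\beta$. Deleting this segment from both words divides $\rho(x_\alpha,x_\beta)$ by $\lambda^{j(\alpha,\beta)}$. So if $\lambda$ is small enough, depending on $L$, then
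\begin{equation}\label{sep}
|\rho(x_\alpha,x_\beta)|\approx\lambda^{j(\alpha,\beta)}\qquad(\alpha\neq\beta),
\end{equation}
with constants independent of $L$ and $\lambda$.

Call a word $\alpha$ a row if $|\alpha|<L$, and call a word $\beta$ a column if $|\beta|=L$. Define
\[
c_\alpha=\lambda^{s|\alpha|}2^{-(L-|\alpha|)/q},\qquad M_\lambda(\alpha,\beta)=c_\alpha\,\rho(x_\alpha,x_\beta)^{-s}.
\]
Write $\alpha\prec\beta$ if $\beta$ begins with $\alpha$. As $\lambda\to0$, the matrix $M_\lambda$ converges to
\[
M(\alpha,\beta)=\begin{cases}2^{-(L-|\alpha|)/q}\,\omega_{\beta_{|\alpha|+1}}&\text{if }\alpha\prec\beta,\\0&\text{otherwise.}\end{cases}
\]
All matrix norms below are from $\ell^p$ to $\ell^p$, and $|M|$ is the matrix of moduli.

Let $h$ be a function on the columns, and let $h_\alpha$ be its average over the columns that begin with $\alpha$. The vector $2^{-L/p}h$ has $\ell^p$ norm $(\mathbb E|h|^p)^{1/p}$, where $\mathbb E$ is the average over all columns, and
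\[
\|M(2^{-L/p}h)\|_{\ell^p}^p=\sum_{|\alpha|<L}2^{-|\alpha|}\Big|\frac{\omega_+h_{\alpha+}+\omega_-h_{\alpha-}}{2}\Big|^p .
\]
Taking $h=1$ shows that $\|M\|\geq L^{1/p}/2$ in case (a). In the same way, $\|\,|M|\,\|\geq L^{1/p}$ in case (b).

In case (b), consider the map $h\mapsto\big((h_{\alpha+}-h_{\alpha-})/2\big)_\alpha$, where the row $\alpha$ is given mass $2^{-|\alpha|}$. It is a contraction in $L^2$ by Bessel's inequality for the Haar system, and it is trivially a contraction in $L^\infty$. By interpolation, $\|M\|\leq1$ in case (b).

\smallskip
\emph{Step 2: analytic symbols.} Fix a small $\lambda$. For $\epsilon>0$, a row $\alpha$, and a column $\beta$, let
\[
\phi_\alpha(z)=\frac{C_p\,\epsilon^{2s-s/p}}{(\rho(z,x_\alpha)+\epsilon)^{2s}},\qquad
\psi_\beta(z)=\frac{C_q\,\epsilon^{2s-s/q}}{(\rho(z,x_\beta)+\epsilon)^{2s}} .
\]
The constants are chosen so that $\|\phi_\alpha\|_p=\|\psi_\beta\|_q=1$. By translation and dilation, they do not depend on $\epsilon$, $\alpha$, or $\beta$. Put
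\[
F=\sum_\alpha c_\alpha\phi_\alpha,\qquad G=\sum_\beta\psi_\beta .
\]
Both functions lie in $\mathcal A_0$.

For each word $\alpha$, let $\Omega_\alpha=\{z\in\U:|\rho(z,x_\alpha)|<\sqrt\epsilon\}$. These sets are disjoint when $\epsilon$ is small. Let $\phi^0_\alpha=\phi_\alpha\chi_{\Omega_\alpha}$ and $\psi^0_\beta=\psi_\beta\chi_{\Omega_\beta}$, and form $F^0,G^0$ from these functions. By dilation, $\|\phi_\alpha-\phi_\alpha^0\|_p$ and $\|\psi_\beta-\psi_\beta^0\|_q$ tend to zero with $\epsilon$. We claim that
\begin{equation}\label{tails}
\N^+(\phi_\alpha-\phi_\alpha^0,\psi_\beta)+\N^+(\phi_\alpha,\psi_\beta-\psi_\beta^0)\to0\qquad\text{as }\epsilon\to0 .
\end{equation}
Since $x_\alpha\neq x_\beta$, there is $d>0$ such that $|\rho(x_\alpha,z)|$, $|\rho(z,w)|$, and $|\rho(w,x_\beta)|$ are never all less than $d$. Thus $|\phi_\alpha(z)\psi_\beta(w)|\leq Cd^{-2s}\epsilon^s$ wherever $|\rho(z,w)|<d$. This region contributes at most $Cd^{-2s}\epsilon^s\N^+(1,1)$ to \eqref{tails}. The remaining region contributes at most $d^{-s}(\|\phi_\alpha-\phi_\alpha^0\|_p+\|\psi_\beta-\psi_\beta^0\|_q)$, which proves the claim.

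By \eqref{dom} and \eqref{tails}, replacing $(F,G)$ by $(F^0,G^0)$ changes each of $\Sa,\N,\N^+$ by $o(1)$ as $\epsilon\to0$. Also $\rho(z,w)^{-s}\to\rho(x_\alpha,x_\beta)^{-s}$ uniformly on $\Omega_\alpha\times\Omega_\beta$. So, up to an error of norm $o(1)$, the operator defining $\N(F^0,G^0)$ is
\[
h\mapsto\sum_{\alpha,\beta}M_\lambda(\alpha,\beta)\langle h,\psi^0_\beta\rangle\phi_\alpha^0 ,
\]
and a similar statement holds for $\N^+$. Since the supports are disjoint, we obtain
\[
\N(F,G)\to\|M_\lambda\|,\qquad\N^+(F,G)\to\|\,|M_\lambda|\,\|\qquad\text{as }\epsilon\to0 .
\]
Taking first $\lambda$ and then $\epsilon$ small proves (b) and the lower bound in (a).

\smallskip
\emph{Step 3: Sarason's condition.} It remains to show that $\Sa(F^0,G^0)\leq C$ when $\lambda$ and then $\epsilon$ are small. Fix $a\in\U$. For every word $\alpha$, let $d_\alpha=\inf_{z\in\Omega_\alpha}|\rho(z,a)|$. By \eqref{tri}, if $\epsilon$ is small enough (independently of $a$), then
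\begin{equation}\label{dist}
d_\alpha\geq\rho(a)/2,\qquad|\rho(x_\alpha,x_\beta)|\leq C(d_\alpha+d_\beta)
\end{equation}
for all words $\alpha\neq\beta$.

The quantity $\rho(a)^s\|F^0\rho(\cdot,a)^{-s}\|_p\|G^0\rho(\cdot,a)^{-s}\|_q$ is at most the norm of the rank one matrix
\[
\frac{c_\alpha\rho(a)^s}{(d_\alpha d_\beta)^s}=|M_\lambda(\alpha,\beta)|\,\Theta(\alpha,\beta)^s,\qquad\text{where }
\Theta(\alpha,\beta)=\frac{\rho(a)|\rho(x_\alpha,x_\beta)|}{d_\alpha d_\beta}.
\]
By \eqref{sep} and \eqref{dist},
\[
\Theta(\alpha,\beta)\leq C\min\Big\{1,\ \frac{\lambda^{j(\alpha,\beta)}}{\rho(a)},\ \frac{\rho(a)}{\min(d_\alpha,d_\beta)}\Big\}.
\]
In particular, we may replace $M_\lambda$ by $M$ at the cost of an error that tends to zero with $\lambda$, uniformly in $a$. Only the entries with $\alpha\prec\beta$ then remain.

Choose $k\in\mathbb Z$ with $\lambda^{k+1/2}<\rho(a)\leq\lambda^{k-1/2}$, and call a word $\alpha$ \emph{close} if $d_\alpha\leq\lambda^{k-3/4}$. If $|\alpha|>k$, or if neither $\alpha$ nor $\beta$ is close, then $\Theta(\alpha,\beta)\leq C\lambda^{1/4}$. These entries contribute at most $C4^L\lambda^{s/4}$ to the norm.

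By \eqref{sep} and \eqref{dist}, any two distinct close words $\alpha,\beta$ satisfy $j(\alpha,\beta)\geq k$ when $\lambda$ is small. Since $\Theta\leq C$, it suffices to bound the following three parts of $|M|$.
\begin{enumerate}
\item[(i)] The rows with $|\alpha|=k$. They have disjoint supports and $\ell^q$ norm at most $1$, so this part has norm at most $1$.
\item[(ii)] The close rows with $|\alpha|<k$. There is at most one such row, so this part has norm at most $1$.
\item[(iii)] The entries with $|\alpha|<k$ and $\beta$ close. All close columns share their first $k'=\min(k,L)$ letters. So at most $2^{L-k'}$ columns occur, together with at most one row of each length $j<k'$. The norm is at most $\sum_{j<k'}2^{-(k'-j)/q}\leq C$.
\end{enumerate}
These bounds are independent of $a$ and $L$, and the proof is complete.
\end{proof}

\begin{lemma}\label{glue}
Let $(X,Y)$ be either $(\Sa,\N)$ or $(\N,\N^+)$. Suppose that for each $m\geq1$ there are $F_m,G_m\in\mathcal A_0$ with $X(F_m,G_m)\leq2^{-m}$ and $Y(F_m,G_m)>m$. Then there are analytic $F,G$ on $\U$ such that $FJ^{-s}\in L^p(V)$, $GJ^{-s}\in L^q(V)$, $X(F,G)<\infty$, and $Y(F,G)=\infty$.
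\end{lemma}

\begin{proof}
Choose compact sets $E_m\subset\U$ with $Y(F_m\chi_{E_m},G_m\chi_{E_m})>m$. Choose $\epsilon_m>0$ so that this inequality persists when $F_m$ and $G_m$ are changed by at most $\epsilon_m$ on $E_m$. Nothing is affected if we translate $F_m,G_m,E_m$ together by $z_n\mapsto z_n+t$ with $t$ real.

Suppose instead that only one of two functions in $\mathcal A_0$ is translated. Then $\N^+$ of the pair tends to zero as $t\to\infty$. Indeed, since $\N^+(1,1)<\infty$, it is enough to check this for bounded functions with bounded supports. For those, the kernel tends to zero uniformly, on sets of fixed finite measure.

We may therefore translate the triples $(F_m,G_m,E_m)$ one after another, so far that for all $j\neq m$,
\[
\N^+(F_j,G_m)\leq2^{-j-m},\qquad|F_j|+|G_j|\leq2^{-j}\epsilon_m\ \text{ on }E_m .
\]
By dominated convergence, we may also require $\|F_mJ^{-s}\|_p+\|G_mJ^{-s}\|_q\leq2^{-m}$.

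The series $F=\sum F_m$ and $G=\sum G_m$ then converge in the required weighted norms, and hence locally uniformly. By Fatou's lemma, subadditivity, and \eqref{dom}, we have $X(F,G)\leq\sum_{j,m}X(F_j,G_m)<\infty$. On the other hand, $Y(F,G)\geq Y(F\chi_{E_m},G\chi_{E_m})>m$ for every $m$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{sharp}:} By the symmetry between $(F,p)$ and $(G,q)$, we may assume that $p\geq2$. Take $L$ large in Lemma \ref{block} and multiply $F$ by a small constant. This gives the hypotheses of Lemma \ref{glue}, with $(X,Y)=(\Sa,\N)$ for (a) and $(X,Y)=(\N,\N^+)$ for (b). Define $f$ and $g$ from the resulting $F$ and $G$ by \eqref{FG}, and apply \eqref{transfer}.\hfill$\square$

\section{Invertible Toeplitz products on the ball and the sphere.}

By Theorem \ref{sharp}(a), the lower bound on $|fg|$ in Theorem \ref{Isr} cannot simply be dropped if we want Sarason's condition to give boundedness. It can, however, be replaced by a lower bound on average, which allows $f$ and $g$ to have zeros. Part (b) below contains Theorem \ref{Isr}, and its case $\gamma=-1$, $n\geq2$ is the conjecture from \cite{I}.

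\begin{theorem}\label{inv}
Let $n\geq1$, $1<p<\infty$, and $\gamma\geq-1$, and let $f\in A^p_\gamma$ and $g\in A^q_\gamma$.
\begin{enumerate}
\item[(a)] If $\inf_{\B}B_\gamma(|fg|)>0$, then $T_fT_{\overline g}$ is bounded on $A^p_\gamma$ if and only if $S(f,g)<\infty$.
\item[(b)] $T_fT_{\overline g}$ is bounded and invertible on $A^p_\gamma$ if and only if $S(f,g)<\infty$ and $\inf_{\B}|fg|>0$.
\end{enumerate}
\end{theorem}

As in \cite{I}, we will reduce matters to one weight inequalities. The step that was missing there for the sphere is supplied by Lemma \ref{nec}. We use the one weight theory in the following form.

\begin{theorem}\label{one}
Suppose that $\omega>0$ a.e.\ and $\sup_a\|\omega k_a\|_p\|\omega^{-1}k_a\|_q<\infty$. If $\gamma=-1$, then $P_\gamma$ is bounded on $L^p(\omega^pdv_\gamma)$. If $\gamma>-1$, then $P_\gamma^+$ is bounded on $L^p(\omega^pdv_\gamma)$.
\end{theorem}

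Indeed, let $Q$ be a nonisotropic ball in the sphere (if $\gamma=-1$) or a Carleson tent (if $\gamma>-1$). Then $|k_a|^2\gtrsim1/v_\gamma(Q)$ on $Q$ for a suitable $a$. The hypothesis therefore implies that $\omega^p$ is a Muckenhoupt or a B\'ekoll\'e--Bonami weight, respectively. For such weights the conclusion is proved in \cite{LR} and in \cite{Be,RTW}, respectively.

\medskip
\noindent\textit{Proof of Theorem \ref{inv}:} Write $T=T_fT_{\overline g}$ and $S=S(f,g)$. The Berezin transform reproduces the integrable analytic function $fg$, so H\"older's inequality gives
\begin{equation}\label{fg}
|f(a)g(a)|\leq B_\gamma(|fg|)(a)\leq S .
\end{equation}

In (a), necessity is Lemma \ref{nec}. For sufficiency, assume that $S<\infty$ and $B_\gamma(|fg|)\geq\delta>0$. If $\gamma=-1$, then $B_\gamma$ is the Poisson--Szeg\H{o} integral, and taking radial limits gives $\delta\leq|fg|\leq S$ a.e.\ on the sphere. Theorem \ref{one} then applies to $\omega=|f|$, and
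\[
\|fP_\gamma(\overline gh)\|_p\lesssim\|f\overline gh\|_p\leq S\|h\|_p .
\]

Now let $\gamma>-1$. Choose $0<r<1$ with $S\,v_\gamma(\B\setminus r\B)\leq\delta/2$, and put $\Delta_a=\varphi_a(r\B)$. By \eqref{fg} and a change of variables,
\[
\int_{\Delta_a}|fg||k_a|^2dv_\gamma\geq\delta/2 .
\]
Define
\[
f^\sharp(a)=\Big(\frac1{v_\gamma(\Delta_a)}\int_{\Delta_a}|f|^pdv_\gamma\Big)^{1/p},\qquad
g^\sharp(a)=\Big(\frac1{v_\gamma(\Delta_a)}\int_{\Delta_a}|g|^qdv_\gamma\Big)^{1/q}.
\]
We use the following standard estimates \cite[Chapter 2]{Z}. If $w\in\Delta_z$, then
\[
|k_z(w)|^{-2}\approx v_\gamma(\Delta_z)\approx v_\gamma(\Delta_w),
\]
and $|k_a(w)|\approx|k_a(z)|$ uniformly in $a$. By H\"older's inequality, they give $\delta\lesssim f^\sharp g^\sharp\lesssim S$. By Fubini's theorem, they give $\|f^\sharp k_a\|_p\lesssim\|fk_a\|_p$ and $\|g^\sharp k_a\|_q\lesssim\|gk_a\|_q$. Hence Theorem \ref{one} applies to $\omega=f^\sharp$. Since $|f|\lesssim f^\sharp$ and $|g|\lesssim g^\sharp$ by subharmonicity,
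\[
\|fP_\gamma(\overline gh)\|_p\lesssim\|f^\sharp P_\gamma^+(g^\sharp|h|)\|_p\lesssim\|f^\sharp g^\sharp h\|_p\lesssim\|h\|_p .
\]
This proves (a).

\medskip
The deduction of (b) follows \cite{I,SZ1}. If $T$ is bounded, then \eqref{def} shows that $T^*=T_gT_{\overline f}$. If $T$ is also invertible, then
\[
1\leq\|k_a\|_p\|k_a\|_q\lesssim\|Tk_a\|_p\|T^*k_a\|_q\leq|f(a)g(a)|\,S .
\]
Since $S<\infty$ by Lemma \ref{nec}, we get $\inf|fg|>0$.

Conversely, suppose that $S<\infty$ and $\inf|fg|>0$. Then $T$ is bounded by (a) and \eqref{fg}. The function $\phi=1/(f\overline g)$ is bounded, and $1/g\in A^p_\gamma$ because $|1/g|\lesssim|f|$. Therefore
\[
T_\phi TK_a=\overline{g(a)}\,P_\gamma(K_a/\overline g)=K_a ,
\]
so $T_\phi T=I$. In the same way $T_{\overline\phi}T^*=I$, and so $T$ is invertible.\hfill$\square$

\end{document}
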